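\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\oN}{\overline{N}}

\title[Logarithmic and weighted tangent currents]{Unconditional uniqueness of logarithmic and weighted tangent currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a positive closed, or merely pluriharmonic, current of bidegree $(p,p)$ near $0\in\C^k$. Its tangent currents need not be unique, and the known criteria for uniqueness require a Dini condition. We show that no condition is needed when dilations are replaced by the maps $\Phi_m(z)=(z_1^m,\ldots,z_k^m)$: the currents $m^{-p}\Phi_m^*T$ always converge. The limit is closed and is determined by generalized Lelong numbers. We deduce that $T$ has a unique tangent current for the dilations of weight $a$ whenever its directional Lelong number is differentiable at $a$. This holds for all $a$ outside a countable union of Lipschitz hypersurfaces. On a projective manifold, the regularized intersections of $T$ with a subvariety, and those of two arbitrary positive closed currents, always converge against tropical test forms.
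\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $k$, and write $\ddc:=\frac{\sqrt{-1}}{\pi}\partial\dbar$. Let $T$ be a positive current of bidegree $(p,p)$ on $X$, and put $q:=k-p$. We suppose throughout that $T$ is \emph{pluriharmonic}, that is, $\ddc T=0$. Positive closed currents are the main examples. When $T$ is magnified near a point or a submanifold, the resulting family may fail to converge. This article looks for rescalings which converge for every $T$. We first review the classical picture.

\subsection{Tangent currents at a point}

Let $T$ be closed near $0\in\C^k$. Its normalized mass $\nu(T,0,r)$ on the ball of radius $r$ decreases, as $r\to0$, to the Lelong number $\nu(T,0)$. A \emph{tangent current} is a limit value of the images of $T$ under $z\mapsto\lambda z$ as $\lambda\to\infty$. Harvey \cite{Harvey} conjectured that there is only one. Kiselman \cite{Kiselman91} gave a counterexample with $k=2$ and $p=1$. Uniqueness is restored by a rate of convergence.

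\begin{theorem}[Blel--Demailly--Mouzali \cite{BDM}]\label{T:BDM}
The tangent current is unique if one of the functions
$$r^{-1}\big(\nu(T,0,r)-\nu(T,0)\big),\qquad r^{-1}\sqrt{\nu(T,0,r)-\nu(T,0,r/2)}$$
is integrable near $r=0$.
\end{theorem}

\subsection{Tangent currents along a submanifold}

Dinh and Sibony \cite{DS18} defined tangent currents along a submanifold $V$ of a K\"ahler manifold by dilating its normal bundle. Applied to $T_1\otimes T_2$ along the diagonal, this gives an intersection theory for currents. The cohomology class of a tangent current is canonical, but the current itself is not.

Nguy\^en and Truong \cite{NT}, whose paper is our starting point, extended Theorem \ref{T:BDM} to this setting. They impose its Dini conditions on the means which define the generalized Lelong numbers along $V$. Further sufficient conditions are given in \cite{Ahn,Nguyen25}, and in \cite{PSH} for currents which are not closed. All these results are conditional.

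\subsection{Gauges and generalized Lelong numbers}

Let $\D$ be the unit disc. For an integer $m\geq1$ put
$$\Phi_m(z):=(z_1^m,\ldots,z_k^m),\qquad \varphi_0(z):=\max_j\log|z_j|.$$

\begin{definition}
A \emph{gauge} is a plurisubharmonic (psh) function $\varphi$ on $\D^k$ which depends only on $|z_1|,\ldots,|z_k|$, is finite and continuous outside $0$, and satisfies
$$\varphi\circ\Phi_m=m\varphi\quad\text{for all } m,\qquad C\varphi_0\leq\varphi\leq C^{-1}\varphi_0\quad\text{for some }C\geq1.$$
\end{definition}

For gauges $\varphi_1,\ldots,\varphi_q$, let $\nu(T;\varphi_1,\ldots,\varphi_q)$ be the mass at $0$ of the measure $T\wedge\ddc\varphi_1\wedge\cdots\wedge\ddc\varphi_q$, see Subsection \ref{SS:products}. These are generalized Lelong numbers in the sense of Demailly \cite[Ch.~III]{Demailly}. For a \emph{weight} $a\in(0,\infty)^k$ put
$$\varphi_a:=\max_j a_j^{-1}\log|z_j|,\qquad \nu(T,a):=\nu(T;\varphi_a,\ldots,\varphi_a).$$
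Up to normalization, $\nu(T,a)$ is Kiselman's \emph{directional Lelong number} \cite{Kiselman94}.

Unconditional limits are known for two classes of currents. If $T=\ddc u$, then $m^{-1}u\circ\Phi_m$ tends to the indicator of $u$ of Lelong and Rashkovskii \cite{LR}. The valuative form of this idea is developed in \cite{BFJ}. If $T$ is an algebraic cycle, its degenerations under the torus are described in \cite{KSZ}, and Babaee \cite{Babaee} showed that $m^{-p}\Phi_m^*T$ tends to the current of its tropicalization. The first class relies on a potential and the second on an ideal. A general current has neither.

\subsection{Statement of the main results}

Our first result removes every hypothesis on $T$.

\begin{theorem}\label{T:main_1}
Let $T$ be a positive pluriharmonic current of bidegree $(p,p)$ near $0\in\C^k$, with $p<k$. Then $m^{-p}\Phi_m^*T$ converges weakly on $\D^k$ as $m\to\infty$. The limit $T^{\log}$ is closed. It is the only positive pluriharmonic current $S$ on $\D^k$ which is invariant under the rotations of all coordinates and satisfies
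$$S\wedge\ddc\varphi_1\wedge\cdots\wedge\ddc\varphi_q=\nu(T;\varphi_1,\ldots,\varphi_q)\,\delta_0\quad\text{for all gauges }\varphi_1,\ldots,\varphi_q.$$
\end{theorem}

We call $T^{\log}$ the \emph{logarithmic tangent current} of $T$. Our second result returns to linear dilations. For $x\in\R^k$ let $A_x(z):=(e^{x_1}z_1,\ldots,e^{x_k}z_k)$. We say that $x\to\infty$ \emph{in the direction} $a$ if $|x|\to\infty$ and $x/|x|\to a/|a|$. For $I\subset\{1,\ldots,k\}$, let $\C^I$ be the span of the coordinate axes indexed by $I$.

\begin{theorem}\label{T:main_2}
Let $T$ be as in Theorem \ref{T:main_1} and let $a\in(0,\infty)^k$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] the function $b\mapsto\nu(T,b)$ is differentiable at $a$;
\item[(b)] $(A_x)_*T$ converges weakly on $\C^k$ as $x\to\infty$ in the direction $a$.
\end{itemize}
In this case the limit has the form $\sum_{|I|=q}c_I[\C^I]$ with constants $c_I\geq0$. These conditions hold for all $a$ outside a countable union of Lipschitz hypersurfaces.
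\end{theorem}

So Harvey's conjecture is true, for every current, for almost every weight. Exceptional hypersurfaces do occur: the pull-back of Kiselman's example to $\C^k$ has several tangent currents for each weight with $a_1=a_2$.

The maps $\Phi_m$ and $A_x$, $x\in\R^{k+1}$, act on $\P^k$ through homogeneous coordinates. There the Dinh--Sibony dilation along a linear subspace has weight $(1,\ldots,1,0,\ldots,0)$.

\begin{corollary}\label{C:main}
Let $T$ be a positive pluriharmonic $(p,p)$-current on $\P^k$. Then $m^{-p}\Phi_m^*T$ converges to a positive closed current. For all $a\in\R^{k+1}$ outside a countable union of Lipschitz hypersurfaces, $(A_{sa})_*T$ converges as $s\to+\infty$ to a combination of coordinate subspaces.
\end{corollary}

Our last result concerns an arbitrary subvariety $V$ of a projective manifold $X$. Let $L$ be a line bundle generated by a finite family of sections $e=(e_l)$. Let $s=(s_l)$ be a finite family of sections of $L$ with common zero set $V$. For $0<\delta<1$ put
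$$\omega_\delta:=\tfrac12\ddc\log\big(|s|^2+\delta^2|e|^2\big).$$
The currents $T\wedge\omega_\delta^j$ are the usual regularized intersections of $T$ with $V$ at scale $\delta$. When $V$ is smooth and $s$ generates its ideal, their limit values on $V$ are governed by the tangent currents, compare \cite[Section 2]{Ahn}. They need not converge weakly.

A \emph{tropical test form} $\alpha$ of bidegree $(r,r)$ consists of a Zariski open set $U\subset X$, a proper morphism $g:U\to(\C^*)^n$, and functions $\alpha_{AB}\in C^\infty_c(\R^n)$ indexed by multi-indices of length $r$. For $\epsilon>0$ it defines the smooth form
$$\alpha_\epsilon:=\epsilon^r\sum_{A,B}\alpha_{AB}\big(\epsilon\log|g_1|,\ldots,\epsilon\log|g_n|\big)\,\frac{dg_A}{g_A}\wedge\frac{d\bar g_B}{\bar g_B},$$
which has compact support in $U$.

\begin{theorem}\label{T:main_3}
Let $T$ be a positive pluriharmonic current of bidimension $(q,q)$ on a projective manifold $X$, and let $0\leq j\leq q$. For every tropical test form $\alpha$ of bidegree $(q-j,q-j)$, the limit
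$$\lim_{\delta\to0}\int_X T\wedge\omega_\delta^j\wedge\alpha_{1/|\log\delta|}$$
exists. For fixed $g$ it equals the value, on $\sum\alpha_{AB}(\log|z|)\,\frac{dz_A}{z_A}\wedge\frac{d\bar z_B}{\bar z_B}$, of a positive closed current on $(\C^*)^n$ which does not depend on $\alpha$.
\end{theorem}

Tropical test forms are Lagerberg's superforms \cite{Lagerberg} read in a toric chart. They are the building blocks of the forms of Chambert-Loir and Ducros on Berkovich spaces \cite{CLD}. The scaling above is the hybrid one, used for special families of measures and forms in \cite{BJ,DHL,Favre}. Thus the case $j=0$ gives every $T$ a non-Archimedean limit. The case where $T=T_1\otimes T_2$ and $V$ is the diagonal gives one to the regularized intersections of any two positive closed currents.

\begin{remark}
To our knowledge the three theorems are new already for closed currents, apart from the two classes recalled above. They do not contain Theorem \ref{T:BDM} or the criterion of \cite{NT}. The isotropic weight may be exceptional in Theorem \ref{T:main_2}, and convergence against tropical test forms does not imply weak convergence.
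\end{remark}

Section \ref{S:preparation} collects facts on positive currents. In Section \ref{S:tools} we show that the limit values of $m^{-p}\Phi_m^*T$ are conic in a logarithmic sense and have the Lelong numbers of $T$. These numbers only test a current against real Hessians, so they could miss some of its coefficients. Section \ref{S:core} shows that those coefficients solve a differential equation which has no non-zero bounded solution. This is the main step, and it also gives closedness. Theorems \ref{T:main_1} and \ref{T:main_2} are proved in Sections \ref{S:proof1} and \ref{S:proof2}. Section \ref{S:projective} treats projective manifolds.

\section{Preparatory results}\label{S:preparation}

\subsection{Positive currents}

Positivity is understood in the weak sense of \cite[Ch.~III]{Demailly}.

\begin{lemma}\label{L:coeff}
Let $S=\sum S_{AB}\,e_A\wedge\bar e_B$ be a positive current, written in a smooth frame $e_1,\ldots,e_n$ of $(1,0)$-forms.
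\begin{enumerate}
\item If $S_{AA}=0$ whenever $1\in A$, then no term of $S$ contains $e_1$ or $\bar e_1$.
\item If $S_{AA}=0$ whenever $1\notin A$, then every term of $S$ contains $e_1\wedge\bar e_1$.
\end{enumerate}
\end{lemma}

\proof
By \cite[III.1.14]{Demailly} we have $\lambda_A\lambda_B|S_{AB}|\leq C\sum_E\lambda_E^2|S_{EE}|$ for all $\lambda_j>0$, where $\lambda_A:=\prod_{j\in A}\lambda_j$. Take $\lambda_j=1$ for $j\geq2$. Let $\lambda_1\to\infty$ in the first case and $\lambda_1\to0$ in the second.
\endproof

\begin{lemma}\label{L:support}
Let $S$ be a positive pluriharmonic current of bidimension $(q,q)$, $q\geq1$, on an open subset of $\C^k$. If $S$ is carried by $\C^J$, then it is the direct image of a positive pluriharmonic current on $\C^J$. In particular $S=0$ if $|J|<q$.
\end{lemma}

\proof
Let $j\notin J$ and let $\Theta$ be a test form. The coefficients of $S$ are measures carried by $\{z_j=0\}$. So $\langle S,\ddc(|z_j|^2\Theta)\rangle=0$ reduces to $\langle S,dz_j\wedge d\bar z_j\wedge\Theta\rangle=0$. Apply Lemma \ref{L:coeff}(2).
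\endproof

\begin{theorem}\label{T:extension}
Let $S$ be a positive current outside an analytic set, with locally finite mass near this set. Let $\widetilde S$ be its extension by zero. If $S$ is closed, so is $\widetilde S$ (Skoda--El Mir, see \cite[III.2.3]{Demailly}). If $S$ is pluriharmonic, then $\ddc\widetilde S\leq0$ (see \cite{DEE,DS07}).
\end{theorem}

\subsection{Products and pull-backs}\label{SS:products}

The next lemma is known, see \cite{DS07}. We include its short proof.

\begin{lemma}\label{L:product}
Let $T$ be positive pluriharmonic on an open set $\Omega\subset\C^k$. The product $T\wedge\ddc u_1\wedge\cdots\wedge\ddc u_j$ extends from smooth to continuous psh functions $u_r$. It is positive and pluriharmonic. It is continuous under weak convergence of $T$ and locally uniform convergence of the $u_r$. If $j=q$, its mass on an open set $U\Subset\Omega$ does not change when the $u_r$ are modified on a compact subset of $U$.
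\end{lemma}

\proof
Let $R$ be positive pluriharmonic of bidimension $(1,1)$. For a real test function $\kappa$ and a smooth real function $w$, the relation $\langle R,\ddc(\kappa w)\rangle=0$ reads
\begin{equation}\label{e:ibp}
\int\kappa\,\ddc w\wedge R=-\int w\,\ddc\kappa\wedge R-2\int dw\wedge d^c\kappa\wedge R.
\end{equation}
Let $u,v$ be smooth psh functions with values in $[0,1]$. Apply \eqref{e:ibp} to $(\kappa^2,u^2)$ and use the Cauchy--Schwarz inequality. This bounds $du\wedge d^cu\wedge R$ locally in terms of the mass of $R$. Then \eqref{e:ibp} bounds $\ddc u\wedge R$ as well.

Next put $w:=u-v$. Applying \eqref{e:ibp} to $(\kappa^2,w^2)$ gives $\int\kappa^2dw\wedge d^cw\wedge R\leq C\|w\|_\infty$. Hence, by \eqref{e:ibp} again,
$$\Big|\int\kappa\,\ddc w\wedge R\Big|\leq C\|w\|_\infty^{1/2},$$
where $C$ depends only on $\kappa$ and on a local bound for the mass of $R$. Take for $R$ the product of $T$, of the other factors $\ddc u_r$, and of a constant strongly positive form. This gives the extension and its continuity. The last assertion follows by convolution from \eqref{e:ibp}, with $\kappa=1$ near the support of $w$.
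\endproof

When $j=q$ we also allow each $u_r$ to tend to $-\infty$ at the origin, while being continuous elsewhere. Indeed, replace $u_r$ by $\max(u_r,-s)$ and let $s\to\infty$. The resulting measures are stationary away from $0$ and have constant mass near $0$, so they converge. The continuity in $T$ and the invariance of the mass remain true for the limit.

\begin{lemma}\label{L:mass}
For each compact $K\subset\D^k$ there are $r,C>0$ such that every positive pluriharmonic current $T$ of bidimension $(q,q)$, defined near $\{\varphi_0\leq-r\}$, satisfies
$$\|T\|_K\leq C\int_{\{\varphi_0<-r\}}T\wedge(\ddc\varphi_0)^q.$$
\end{lemma}

\proof
Choose $r$ with $K\subset\{\varphi_0\leq-3r\}$, and $0<\eta<r/k$. The function $\max(\varphi_0,\eta\|z\|^2-2r)$ equals $\eta\|z\|^2-2r$ near $K$. It equals $\varphi_0$ outside a compact subset of $\{\varphi_0<-r\}$. Use the invariance of the mass.
\endproof

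By Dinh and Sibony \cite[Theorem 1.1]{DS07}, the pull-back by a holomorphic map with equidimensional fibers extends from smooth forms to a weakly continuous operator on positive pluriharmonic currents. We write
$$T_m:=m^{-p}\Phi_m^*T.$$
The map $\Phi_m$ has degree $m^{p+q}$. So for psh functions $u_1,\ldots,u_q$ as above,
\begin{equation}\label{e:scaling}
(\Phi_m)_*\Big(T_m\wedge\bigwedge_{r=1}^q\ddc\big(m^{-1}u_r\circ\Phi_m\big)\Big)=T\wedge\bigwedge_{r=1}^q\ddc u_r.
\end{equation}
This is clear for smooth data, and follows in general by convolution and continuity.

\section{Technical tools}\label{S:tools}

In Sections \ref{S:tools}--\ref{S:proof2} we assume $q\geq1$.

\subsection{Log-conic currents}

\begin{definition}
A positive pluriharmonic $(p,p)$-current $S$ on $\D^k$ is \emph{log-conic} if it is invariant under the rotations of all coordinates, and if $S\wedge\ddc\varphi_1\wedge\cdots\wedge\ddc\varphi_q$ is carried by $\{0\}$ for all gauges $\varphi_r$.
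\end{definition}

\begin{proposition}\label{P:limits}
Let $T$ be as in Theorem \ref{T:main_1}. The sequence $(T_m)$ has locally bounded mass on $\D^k$. Each of its limit values $S$ is log-conic, and $\nu(S;\varphi_1,\ldots,\varphi_q)=\nu(T;\varphi_1,\ldots,\varphi_q)$ for all gauges.
\end{proposition}

\proof
The domains of the $T_m$ exhaust $\D^k$. For every $r>0$, formula \eqref{e:scaling} gives
$$\int_{\{\varphi_0<-r\}}T_m\wedge\bigwedge_l\ddc\varphi_l=\int_{\{\varphi_0<-mr\}}T\wedge\bigwedge_l\ddc\varphi_l\longrightarrow\nu(T;\varphi_1,\ldots,\varphi_q).$$
So the masses are locally bounded by Lemma \ref{L:mass}, and $T_m\wedge\bigwedge_l\ddc\varphi_l$ tends to $\nu(T;\varphi_1,\ldots,\varphi_q)\delta_0$. Finally $T_m$ is invariant under multiplication of the coordinates by $m$-th roots of unity. These become dense, so $S$ is rotation invariant.
\endproof

\subsection{A Lelong--Jensen formula}

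Let $S$ be log-conic and let $\psi,\varphi_2,\ldots,\varphi_q$ be gauges. For $r>0$ put
\begin{equation}\label{e:sigma}
\sigma_r:=S\wedge\ddc\varphi_2\wedge\cdots\wedge\ddc\varphi_q\wedge\ddc\max(\psi,-r).
\end{equation}
This is a rotation invariant positive measure on the compact set $\{\psi=-r\}$. By the invariance of the mass, its mass is $\nu(S;\psi,\varphi_2,\ldots,\varphi_q)$ for every $r$.

\begin{lemma}\label{L:Jensen}
If $S$ is closed, then for every gauge $\varphi$,
$$\int\varphi\,d\sigma_r=-r\,\nu(S;\varphi,\varphi_2,\ldots,\varphi_q).$$
Consequently $\sigma_r$ is determined by the generalized Lelong numbers of $S$.
\end{lemma}

\proof
Let $0<r'<r$ and $w:=\max(\psi,-r)-\max(\psi,-r')$. This function is continuous, has compact support, and equals $r'-r$ near $0$. Truncate the gauges inside $\{\psi<-r\}$ and integrate by parts:
$$\int\varphi\,d\sigma_r-\int\varphi\,d\sigma_{r'}=\int w\,S\wedge\ddc\varphi\wedge\bigwedge_{l\geq2}\ddc\varphi_l=(r'-r)\,\nu(S;\varphi,\varphi_2,\ldots,\varphi_q).$$
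On $\{\psi=-r'\}$ we have $|\varphi|\leq Cr'$. Letting $r'\to0$ gives the formula.

Gauges are stable under sums, maxima and positive multiples. So their differences form a vector lattice of continuous functions on the quotient of $\{\psi=-r\}$ by the rotations. This lattice contains the constants, because it contains $\psi$. It separates points, because it contains $\max(\log|z_j|,L\varphi_0)$ for all $j$ and $L\geq1$. By the Stone--Weierstrass theorem it is dense.
\endproof

\subsection{Analysis in logarithmic coordinates}\label{SS:log}

For $J\subset\{1,\ldots,k\}$ put
$$\Omega_J:=\{z\in\D^k:\ z_j\neq0\text{ for }j\in J\},\qquad O_J:=\Omega_J\cap\C^J.$$
The \emph{strata} $O_J$ form a partition of $\D^k$. On $O_J$ we use $\zeta_j:=\log z_j$ and $x_j:=\mathrm{Re}\,\zeta_j$ for $j\in J$. So $x$ lies in the cone $\mathcal C_J:=(-\infty,0)^J$. For a real linear form $\ell$ on $\R^J$ put
$$Q(\ell):=\sqrt{-1}\,\ell(d\zeta)\wedge\ell(d\bar\zeta),\qquad Q_j:=\sqrt{-1}\,d\zeta_j\wedge d\bar\zeta_j.$$

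For $j,l\in J$ and $L\geq1$ consider
$$h_{jl}:=-\sqrt{x_jx_l},\qquad \varphi_{jl}:=\max(h_{jl},L\varphi_0).$$
The function $h_{jl}$ is convex, increasing, homogeneous of degree one, and at most $\varphi_0$. So $\varphi_{jl}$ is a gauge. Given a compact set $K\subset\mathcal C_J$, we can choose $L$ so that $\varphi_{jl}=h_{jl}$ near the part of $O_J$ lying over the cone $\bigcup_{\tau>0}\tau K$. Note that $h_{jj}=x_j$. For $j\neq l$,
\begin{equation}\label{e:Hessian}
\ddc h_{jl}=\frac{\sqrt{x_jx_l}}{16\pi}\,Q(\ell_{jl}),\qquad\text{where}\quad \ell_{jl}(v):=\frac{v_j}{x_j}-\frac{v_l}{x_l}.
\end{equation}
Let $x^\perp$ be the space of linear forms vanishing at $x$. The squares $\ell_{jl}^2$, $j<l$, form a basis of the symmetric square of $x^\perp$.

Finally, $\int\ddc\max(x_j,-r)\,dr=Q_j/4\pi$. So on an open set where $\psi=x_j$, the measures \eqref{e:sigma} satisfy
\begin{equation}\label{e:coarea}
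\int_0^\infty\sigma_r\,dr=\frac1{4\pi}\,S\wedge\ddc\varphi_2\wedge\cdots\wedge\ddc\varphi_q\wedge Q_j.
\end{equation}

\section{Local core estimates}\label{S:core}

A rotation invariant current of order $0$ on $O_J$ has the form $\sum S_{AB}(x)\,d\zeta_A\wedge d\bar\zeta_B$, where the $S_{AB}$ are measures on $\mathcal C_J$. Let $\iota_j$ and $\bar\iota_j$ be the contractions with $\partial/\partial\zeta_j$ and $\partial/\partial\bar\zeta_j$. Define
$$\iota:=\sum x_j\iota_j,\qquad \bar\iota:=\sum x_j\bar\iota_j,\qquad M:=\sum d\bar\zeta_j\wedge\iota_j,\qquad \overline M:=\sum d\zeta_j\wedge\bar\iota_j.$$
The operators $M$ and $\overline M$ have constant coefficients and are adjoint to each other. They are analogues of the monodromy operator on tropical forms \cite{Liu}.

\begin{proposition}\label{P:core}
Let $S$ be log-conic. Then $S$ is closed. Its restriction to each stratum $O_J$ is the direct image of a current $S_J$ on $O_J$, and
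$$\iota S_J=\bar\iota S_J=0,\qquad MS_J=\overline MS_J=0.$$
\end{proposition}

\proof
We show, by decreasing induction on $n:=|J|$, that $S_J$ exists, is closed on $O_J$, and satisfies these identities. Suppose this is known for the strata of dimension $>n$. By Theorem \ref{T:extension}, their contributions to $S$ are closed currents on $\D^k$. Subtract them. What remains is positive and pluriharmonic, and in $\Omega_J$ it is carried by $O_J$. By Lemma \ref{L:support} it comes from a positive pluriharmonic current $S_J$ on $O_J$, which is zero if $n<q$. Assume $n\geq q$. Write $R:=S_J$, a current of bidegree $(d,d)$ with $d:=n-q$.

\smallskip\noindent{\bf Step 1: $\iota R=\bar\iota R=0$.}
Put $\beta:=\sum_{j<l}\ddc h_{jl}$. By \eqref{e:Hessian} this form is semi-positive, and its kernel is spanned by $\xi:=\sum x_j\,\partial/\partial\zeta_j$. Since $S$ is log-conic and the $h_{jl}$ are locally gauges,
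\begin{equation}\label{e:beta}
R\wedge\beta^q=0.
\end{equation}
Take a frame $e_1,\ldots,e_n$ in which $e_2,\ldots,e_n$ vanish on $\xi$. Then \eqref{e:beta} says that $R_{AA}=0$ whenever $1\in A$. Apply Lemma \ref{L:coeff}(1).

\smallskip\noindent{\bf Step 2: the mass is bounded at all scales.}
Fix a compact set $K\subset\mathcal C_J$ and an index $j\in J$. Use \eqref{e:coarea} with $\psi=\varphi_{jj}$ and with each of $\varphi_2,\ldots,\varphi_q$ among the gauges of Subsection \ref{SS:log}. The mass of $\sigma_r$ does not depend on $r$, and only values $r\leq C\tau$ contribute over $\tau K$. Hence the mass of $R\wedge\beta^{q-1}\wedge Q_j$ over $\tau K$ is at most $C\tau$, for all $\tau>0$.

The coefficients of $\beta$ are homogeneous of degree $-1$. So over $\tau K$ the form $\tau\beta+Q_j$ is comparable to $\sum_lQ_l$, uniformly in $\tau$. By \eqref{e:beta},
$$R\wedge(\tau\beta+Q_j)^q=q\tau^{q-1}R\wedge\beta^{q-1}\wedge Q_j.$$
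Therefore the coefficients of $R$ have mass at most $C\tau^q$ on $\tau K$. Since $d=n-q$, this means that the vector-valued measures
$$R_t(x):=e^{td}R(e^tx),\qquad t\in\R,$$
are bounded on compact subsets of $\mathcal C_J$, uniformly in $t$.

\smallskip\noindent{\bf Step 3: a differential equation.}
On rotation invariant currents put
$$d':=2\partial=\sum d\zeta_j\wedge\partial_{x_j},\qquad d'':=2\dbar=\sum d\bar\zeta_j\wedge\partial_{x_j},\qquad \Eu:=\sum x_j\partial_{x_j}.$$
On currents of bidegree $(a,b)$, a direct computation gives
\begin{align*}
d'\iota+\iota d'&=\Eu+a,& d''\bar\iota+\bar\iota d''&=\Eu+b,& d''\iota+\iota d''&=M,\\
d'\bar\iota+\bar\iota d'&=\overline M,& \bar\iota M-M\bar\iota&=\iota,& \bar\iota\Eu&=(\Eu-1)\bar\iota.
\end{align*}
Put $D:=\Eu+d$. By Step 1 we have $\iota d''R=MR$, $\bar\iota d''R=DR$ and $\bar\iota MR=0$. Apply $\iota$ to the equation $d'd''R=0$. This gives
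\begin{equation}\label{e:first}
Dd''R=d'MR.
\end{equation}
Now apply $\bar\iota$ to \eqref{e:first}. We obtain
\begin{equation}\label{e:ODE}
D(D-1)R=\overline MMR.
\end{equation}

\smallskip\noindent{\bf Step 4: bounded solutions.}
The operator $\overline MM$ is a constant semi-positive Hermitian matrix. Project $R_t$ on one of its eigenvectors, with eigenvalue $\lambda\geq0$, and pair with a test function on $\mathcal C_J$. Call the result $y(t)$. Since $\partial_tR_t=(DR)_t$, equation \eqref{e:ODE} becomes
$$y''-y'=\lambda y.$$
By Step 2, $y$ is bounded on $\R$. If $\lambda>0$, both characteristic roots are real and non-zero, so $y=0$. If $\lambda=0$, then $y$ is constant. Hence $DR=0$ and $\overline MMR=0$, which gives $MR=0$.

Since $\Eu d''=d''(\Eu-1)$, equation \eqref{e:first} now yields
$$0=Dd''R=d''(D-1)R=-d''R.$$
As $R$ is real, we also have $\overline MR=0$ and $d'R=0$. This completes the induction. By Theorem \ref{T:extension}, $S$ is a finite sum of closed currents.
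\endproof

\section{Proof of the uniqueness theorem}\label{S:proof1}

\begin{lemma}\label{L:algebra}
Let $x\in\mathcal C_J$ and $j\in J$, and put $n:=|J|\geq q$. Let $\Gamma$ be a constant $(n-q,n-q)$-form on $\C^J$ which is killed by $M$, by $\overline M$, and by the operators $\iota,\bar\iota$ taken at the point $x$. Suppose that
$$\Gamma\wedge Q_j\wedge Q(\ell_2)\wedge\cdots\wedge Q(\ell_q)=0\qquad\text{for all }\ell_2,\ldots,\ell_q\in x^\perp.$$
Then $\Gamma=0$.
\end{lemma}

\proof
Write the span of the $d\zeta_l$ and $d\bar\zeta_l$ as $\C^n\otimes\C^2$. The derivations $M$ and $\overline M$ generate the action of $\mathfrak{sl}_2(\C)$ on the second factor. So $\Gamma$ is $\mathrm{SL}_2$-invariant. The wedge pairing between the degrees $2n-2q$ and $2q$ is invariant and perfect. By complete reducibility, it suffices to show that $\Gamma$ pairs to zero with the invariant forms of degree $2q$.

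By the first fundamental theorem of invariant theory \cite{Weyl}, the invariants in $(\C^2)^{\otimes2q}$ are spanned by products of determinants. Hence the invariant forms of degree $2q$ are spanned by products of $q$ factors $\ell(d\zeta)\wedge\ell'(d\bar\zeta)+\ell'(d\zeta)\wedge\ell(d\bar\zeta)$. By polarization, they are spanned by the products $Q(\ell_1)\wedge\cdots\wedge Q(\ell_q)$ with real $\ell_r$.

Such a product depends only on $\ell_1\wedge\cdots\wedge\ell_q$. So we may assume that $\ell_2,\ldots,\ell_q\in x^\perp$ and that $\ell_1(v)=cv_j+\ell'(v)$ with $\ell'\in x^\perp$. Expand $Q(\ell_1)$. The terms of the product which contain $\ell'(d\zeta)$ are killed by $\iota$, and so is $\Gamma$. Their wedge product with $\Gamma$ is then a form of top degree killed by $\iota$, so it vanishes. The terms which contain $\ell'(d\bar\zeta)$ are treated with $\bar\iota$. The remaining term pairs to zero with $\Gamma$ by hypothesis.
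\endproof

\proof[End of the proof of Theorem \ref{T:main_1}]
By Propositions \ref{P:limits} and \ref{P:core}, it remains to show that two log-conic currents $S$ and $S'$ with the same generalized Lelong numbers are equal. Both are closed. By Lemma \ref{L:Jensen} they have the same measures $\sigma_r$, for every choice of gauges.

Fix $J$ with $|J|\geq q$, and fix $j\in J$. Near a given point of $O_J$, use \eqref{e:coarea} with the gauges of Subsection \ref{SS:log}, and restrict the result to $O_J$. By \eqref{e:Hessian} we get
$$(S_J-S'_J)\wedge Q_j\wedge Q(\ell_{j_2l_2})\wedge\cdots\wedge Q(\ell_{j_ql_q})=0$$
for all choices of indices $j_r<l_r$ in $J$. For $\ell\in x^\perp$, the form $Q(\ell)$ is a linear combination of the $Q(\ell_{j'l'})$. By Proposition \ref{P:core}, Lemma \ref{L:algebra} therefore applies almost everywhere to the density of $S_J-S'_J$ with respect to its total variation. So $S_J=S'_J$ for every $J$, and $S=S'$.
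\endproof

\section{Proof of the criterion}\label{S:proof2}

\subsection{Counting sheets in polydiscs}

For $x\in\R^k$ let $P_x:=\{|z_j|<e^{-x_j}\text{ for all }j\}$. Let $R$ be a positive pluriharmonic $(p,p)$-current near $\overline P_x$. For $|I|=q$ consider the positive measure
$$\mu_I^R(x):=R\wedge\bigwedge_{j\in I}\ddc\max(\log|z_j|,-x_j).$$
It is carried by $\{|z_j|=e^{-x_j}\text{ for }j\in I\}$. Let $N^R_I(x)$ be its mass on $\{|z_j|<e^{-x_j}\text{ for }j\notin I\}$. Let $\oN{}^R_I(x)$ be its mass on $\{|z_j|\leq e^{-x_j}\text{ for }j\notin I\}$. These numbers are modelled on the ray counts used for algebraic varieties in \cite{DFS}.

Both numbers are non-increasing in $x_j$ for $j\notin I$. With $\mathbf 1_{I^c}\in\R^k$ the indicator vector of the complement of $I$, we have
\begin{equation}\label{e:N-mono}
N^R_I(x)\leq\oN{}^R_I(x)\leq N^R_I(x-\eta\mathbf 1_{I^c})\qquad\text{for small }\eta>0.
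\end{equation}
If $R_n\to R$ and $x^n\to x$, then Lemma \ref{L:product} gives
\begin{equation}\label{e:N-semi}
N_I^R(x)\leq\liminf N_I^{R_n}(x^n)\leq\limsup\oN{}_I^{R_n}(x^n)\leq\oN{}_I^R(x).
\end{equation}
By \eqref{e:scaling} and a change of variables,
\begin{equation}\label{e:N-scale}
N_I^{T_m}(x)=N_I^T(mx),\qquad N_I^{(A_y)_*T}(x)=N_I^T(x+y),
\end{equation}
and likewise for $\oN$. For $b\in(0,\infty)^k$ put
$$b^{-I}:=\prod_{j\in I}b_j^{-1},\qquad \psi_{x,b}:=\max_jb_j^{-1}(\log|z_j|+x_j).$$

\begin{lemma}\label{L:sheets}
We have
$$\int_{P_x}R\wedge(\ddc\psi_{x,b})^q\leq\sum_Ib^{-I}\,\oN{}^R_I(x),\qquad \sum_Ib^{-I}N^R_I(x)\leq\int_{\overline P_x}R\wedge(\ddc\psi_{x,b})^q.$$
\end{lemma}

\proof
By convolution and \eqref{e:N-semi}, it suffices to show that for smooth $R$ both sums equal the integral over $\overline P_x$. By the invariance of the mass, we may replace $\psi_{x,b}$ in this integral by $u:=\max(\psi_{x,b},0)$. This function vanishes on $P_x$.

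Consider the face of $\partial P_x$ where $|z_j|=e^{-x_j}$ exactly for $j\in I$. Near it, $u$ is Lipschitz and depends only on the $z_j$ with $j\in I$. If $|I|<q$, then $(\ddc u)^q=0$ there. If $|I|=q$, then
$$(\ddc u)^q=b^{-I}\bigwedge_{j\in I}\ddc\max(\log|z_j|,-x_j)$$
there. If $|I|>q$, the face has real dimension $<2k-q$. It carries no mass, since by the Chern--Levine--Nirenberg inequality $(\ddc u)^q$ has mass $O(\eta^{2k-q})$ on balls of radius $\eta$. For the same reason $N_I^R(x)=\oN{}_I^R(x)$. Summing over the faces gives the result.
\endproof

\subsection{Regular weights}

From now on $S:=T^{\log}$, $N_I:=N_I^S$ and $\oN_I:=\oN{}_I^S$. We write $\nu(b):=\nu(T,b)=\nu(S,b)$. Call $x\in(0,\infty)^k$ \emph{regular} if $N_I(x)=\oN_I(x)$ for all $I$. By \eqref{e:N-mono}, this equality fails at most countably often on each line parallel to $\mathbf 1_{I^c}$. So almost every $x$ is regular.

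\begin{lemma}\label{L:regular}
If $a$ is regular, then $(A_x)_*T\to\sum_IN_I(a)[\C^I]$ as $x\to\infty$ in the direction $a$.
\end{lemma}

\proof
Fix $y\in\R^k$. We can write $x+y=ma'$ with $m\in\N$, $m\to\infty$ and $a'\to a$. By Theorem \ref{T:main_1}, \eqref{e:N-semi} and \eqref{e:N-scale}, the numbers $N_I^{(A_x)_*T}(y)$ and $\oN{}_I^{(A_x)_*T}(y)$ both tend to $N_I(a)$. Lemma \ref{L:sheets} with $b=(1,\ldots,1)$, together with Lemma \ref{L:mass} transported to $P_y$, shows that $(A_x)_*T$ has locally bounded mass on $\C^k$.

Let $R$ be a limit value. By \eqref{e:N-semi} and \eqref{e:N-mono}, we have $N_I^R(y)=N_I(a)$ for all $y$. This number does not depend on the $y_j$ with $j\notin I$. So $\mu_I^R(y)$ is carried by the torus $(\C^*)^I\subset\C^I$. Now
$$|z_j|^2=\int_\R4e^{-2t}\max(\log|z_j|+t,0)\,dt.$$
Hence $R\wedge\bigwedge_{j\in I}\ddc|z_j|^2$ is carried by $(\C^*)^I$ too. The sum of these measures over $I$ is a multiple of the trace measure of $R$. So $R$ is carried by the union of these tori.

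By Lemma \ref{L:support}, $R=\sum f_I[(\C^*)^I]$, where each $f_I\geq0$ is pluriharmonic on $(\C^*)^I$. By Liouville's theorem $f_I$ is constant. Its value is $N_I^R(y)=N_I(a)$.
\endproof

\begin{lemma}\label{L:concave}
The function $\nu$ is locally semi-concave. For regular $x$, the function $\pi_x(b):=\sum_Ib^{-I}N_I(x)$ satisfies $\pi_x\geq\nu$ and $\pi_x(x)=\nu(x)$.
\end{lemma}

\proof
Since $S$ is closed, Demailly's comparison theorem \cite[III.7.1]{Demailly} applies to it. It shows that $\nu$ is continuous. As $\psi_{x,b}-\varphi_b$ is bounded, it also shows that $S\wedge(\ddc\psi_{x,b})^q$ has mass $\nu(b)$ at $0$. So $\pi_x\geq\nu$ by Lemma \ref{L:sheets}. For $b=x$ we have $\psi_{x,x}=\varphi_x+1$, and $S$ is log-conic. The same lemma then gives $\pi_x(x)\leq\nu(x)$.

In particular the $N_I(x)$ are locally bounded. So $\nu$ is locally the infimum of a family of functions $\pi_x$ which is bounded in $C^2$.
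\endproof

\proof[End of the proof of Theorem \ref{T:main_2}]
Assume (a). By Lemma \ref{L:regular} it suffices to show that $a$ is regular. For regular $x$, the vector $\nabla\pi_x(x)$ is a supergradient of $\nu$ at $x$. By semi-concavity it tends to $\nabla\nu(a)$ as $x\to a$. Moreover,
$$\sum_{I\not\ni j}x^{-I}N_I(x)=\nu(x)+x_j\,\frac{\partial\pi_x}{\partial b_j}(x).$$
So for each $j$, the sum $\sum_{I\not\ni j}a^{-I}N_I(x)$ has a limit as $x\to a$ through regular points. Every term of this sum is non-increasing in $x_j$. Hence, if two regular points lie within $O(\eta)$ of $a$ and differ only in the $j$-th coordinate, then each $N_I$ with $j\notin I$ differs between them by $o(1)$ as $\eta\to0$.

Fix $I$ and put $x^\pm:=a\pm\eta\mathbf 1_{I^c}$. Join $x^-$ to $x^+$ by changing one coordinate at a time. For almost every small $v\in\R^k$, the translates by $v$ of these $p+1$ points are regular. Thus $N_I(x^-+v)-\oN_I(x^++v)\leq o(1)$. Letting $v\to0$ and using \eqref{e:N-semi} gives $N_I(x^-)-\oN_I(x^+)\leq o(1)$. By \eqref{e:N-mono},
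$$\oN_I(x^+)\leq N_I(a)\leq\oN_I(a)\leq N_I(x^-).$$
Letting $\eta\to0$, we see that $a$ is regular. This proves (b) and the form of the limit.

Conversely, assume (b) and let $R$ be the limit. By Lemma \ref{L:regular} and a diagonal argument, $\sum_IN_I(b)[\C^I]$ tends to $R$ as $b\to a$ through regular points. So $\nabla\pi_b(b)$ converges. This vector equals $\nabla\nu(b)$ for almost every $b$. A Lipschitz function whose gradient has an essential limit at $a$ is differentiable at $a$. This gives (a).

Finally, a locally semi-concave function is differentiable outside a countable union of Lipschitz hypersurfaces, by Zaj\'\i\v cek's theorem \cite{Zajicek}.
\endproof

\section{Currents on projective manifolds}\label{S:projective}

Let $Y$ be a projective space or a product of two. Let $T$ be a positive pluriharmonic $(p,p)$-current on $Y$. Pull it back to the total space of the tautological line bundle, or of the sum of the two tautological bundles. Then push it forward by the proper map to $\C^{n+1}$, or to $\C^{n+1}\times\C^{n'+1}$. We obtain a positive pluriharmonic $(p,p)$-current $\widehat T$ of positive dimension.

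Outside the locus where a group of homogeneous coordinates vanishes, $\widehat T$ is the pull-back of $T$ by the projection to $Y$. This projection commutes with $\Phi_m$ and $A_x$. It is a submersion, and it is still onto when restricted to the unit polydisc. So Theorem \ref{T:main_1}, applied to $\widehat T$, shows that
\begin{equation}\label{e:global}
m^{-p}\Phi_m^*T\ \text{ converges on $Y$ to a positive closed current $T^{\log}$.}
\end{equation}

\proof[Proof of Corollary \ref{C:main}]
The first assertion is \eqref{e:global}. For the second, apply Theorem \ref{T:main_2} to $\widehat T$. Adding an integer multiple of $(1,\ldots,1)$ to $a$ makes it positive without changing the action on $\P^k$.
\endproof

\proof[End of the proof of Theorem \ref{T:main_3}]
Put $r:=q-j$. The sections $s,e$ define a morphism $[s:e]:X\to\P^{n'}$. Let $Y:=\P^n\times\P^{n'}$, with K\"ahler form $\omega_Y$. The map $F:=(g,[s:e])$ is proper from $U$ to $(\C^*)^n\times\P^{n'}$. So $F_*T$ is a positive pluriharmonic current on this open subset of $Y$.

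We claim that it has finite mass. Since $F$ is a rational map on $X$, we have $F^*\omega_Y\leq\theta+\ddc u$ on $U$, where $\theta$ is a K\"ahler form on $X$ and $u$ is a $\theta$-psh function which is smooth on $U$. For every $t$,
$$\int_{U\cap\{u>-t\}}T\wedge F^*\omega_Y^q\leq\int_XT\wedge\big(\theta+\ddc\max(u,-t)\big)^q=\int_XT\wedge\theta^q.$$
This proves the claim.

Let $R$ be the extension of $F_*T$ by zero to $Y$. By Theorem \ref{T:extension} we have $\ddc R\leq0$. If $q\geq1$, then $\langle\ddc R,\omega_Y^{q-1}\rangle=0$, so $\ddc R=0$. If $q=0$, this holds for degree reasons. Thus \eqref{e:global} applies: $R_m:=m^{q-\dim Y}\Phi_m^*R$ converges to a positive closed current $R^{\log}$.

The forms $\omega_\delta$ and $\alpha_\epsilon$ are pull-backs by $F$ of forms on $Y$ given by the same formulas. We denote the latter by the same letters. Let $\epsilon:=1/|\log\delta|$ and $m:=\lfloor1/\epsilon\rfloor$. Then
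$$\Phi_m^*\alpha_\epsilon=m^r\alpha_{m\epsilon},\qquad \Phi_m^*\omega_\delta=m\,\ddc v_\delta,\qquad v_\delta:=\frac1{2m}\log\Big(\sum_l|s_l|^{2m}+\delta^2\sum_l|e_l|^{2m}\Big).$$
Since $\Phi_m$ has degree $m^{\dim Y}$, it follows that
$$\int_XT\wedge\omega_\delta^j\wedge\alpha_\epsilon=\int_YR\wedge\omega_\delta^j\wedge\alpha_\epsilon=\int_YR_m\wedge(\ddc v_\delta)^j\wedge\alpha_{m\epsilon}.$$

As $\delta\to0$, we have $m\epsilon\to1$. So $\alpha_{m\epsilon}\to\alpha_1$ as test forms. Also $v_\delta$ converges uniformly to
$$v:=\max\Big(\max_l\log|s_l|,\ \max_l\log|e_l|-1\Big),$$
which defines continuous psh local potentials on $\P^{n'}$. By Lemma \ref{L:product}, the integrals converge to
$$\int_YR^{\log}\wedge(\ddc v)^j\wedge\alpha_1.$$
The positive closed current in the statement is the direct image of $R^{\log}\wedge(\ddc v)^j$ on the first factor, restricted to $(\C^*)^n$.
\endproof

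\end{document}
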